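# A Chung–Fuchs theorem for step-reinforced random walks and noise-reinforced Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step-reinforced random walk repeats a uniformly chosen past step with probability $p$ and otherwise takes a fresh step. We prove that for $p<1/2$ and every step law on $\mathbb R^d$, it is recurrent if the ordinary random walk is recurrent, and transient otherwise. A special case is Bertoin's conjecture on planar walks with finite variance. For $p\ge 1/2$, every walk that is not confined to a line is transient. For $p<1/2$ we also show that reinforcement changes expected sausage volumes by at most a factor depending only on $p$. The results for $p<1/2$ extend to all Lévy processes, for which noise reinforcement preserves recurrence, essentially polar compact sets, and the dimension of the range.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$ with law $\mu$ and characteristic function $\phi$, and let $S_n=X_1+\dots+X_n$. Fix $p\in(0,1)$. For $n\ge2$ let $\varepsilon_n$ be Bernoulli$(p)$ and let $u_n$ be uniform on $\{1,\dots,n-1\}$, all variables being independent. Put $\varepsilon_1=0$ and
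$$\hat X_n=\begin{cases}X_n,&\varepsilon_n=0,\\ \hat X_{u_n},&\varepsilon_n=1,\end{cases}\qquad \hat S_n=\hat X_1+\dots+\hat X_n .$$

Bertoin [2] constructed the continuous-time analogue. Let $\xi$ be a Lévy process with $\mathbb E e^{i\theta\cdot\xi_t}=e^{-t\Psi(\theta)}$, and let $\hat S^{(n)}$ be the reinforced walk whose step law is that of $\xi_{1/n}$. For every $\xi$ and every $p<1/2$,
$$(\hat S^{(n)}_{\lfloor nt\rfloor})_{t\ge0}\Longrightarrow(\hat\xi_t)_{t\ge0}\quad\text{in finite-dimensional distributions.}\tag{1}$$
This is [2, Theorem 3.1], extended from $[0,1]$ by time scaling. The limit $\hat\xi$ is the noise-reinforced Lévy process. We use its càdlàg version, obtained by applying [13, Theorem 3.1] to each coordinate.

The introduction of [2] raises two questions. How does reinforcement alter recurrence and transience? How does it affect local properties of paths? We call a process *recurrent* if its norm has lower limit $0$ at infinity a.s., and *transient* if its norm tends to infinity a.s.

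### Previous results

Recurrence of the elephant random walk, which has nearest-neighbour steps, was settled by Coletti and Papageorgiou [5], Qin [11], and Curien and Laulin [6]. For general centred steps, Qin [12] proved the following.

- With finite variance, $\hat S$ is transient for $p>1/2$, and returns to a bounded set infinitely often for $d=1$, $p\le1/2$.
- With $2+\delta$ moments, a genuinely planar walk returns to a bounded set infinitely often for $p<1/2$ and is transient for $p=1/2$. Genuinely higher-dimensional walks are transient.

That paper records Bertoin's conjecture that finite variance suffices for planar recurrence when $p<1/2$. It also notes that a recurrence–transience dichotomy is not automatic for these walks.

Peres and Qin [10] removed the moment assumption for transience in dimensions $d\ge3$. Rosales-Ortiz [13] obtained a Lévy–Itô decomposition and growth rates at the origin for $\hat\xi$. I know of no earlier recurrence theorem for steps of infinite variance.

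### New results

None of the three theorems below assumes moments, symmetry, or regularity of tails.

**Theorem 1.** *Let $p<1/2$. If $S$ is recurrent, so is $\hat S$. If $S$ is transient, so is $\hat S$. The same two statements hold for $\xi$ and $\hat\xi$.*

By the Chung–Fuchs criterion [4], $\hat S$ is therefore recurrent exactly when
$$\sup_{0<z<1}\int_{|\theta|<1}\operatorname{Re}\frac{d\theta}{1-z\phi(\theta)}=\infty .$$
This includes all centred planar laws of finite variance, which proves Bertoin's conjecture. It also includes all centred laws on $\mathbb R$.

**Theorem 2.** *Let $p\ge1/2$. If the support of $\mu$ spans a subspace of dimension at least two, then $\hat S$ is transient.*

Theorems 1 and 2 classify all step-reinforced walks that are not confined to a line. They also show that the threshold $1/2$ is sharp.

Write $|A|$ for Lebesgue measure, and $\mathcal R_t$, $\hat{\mathcal R}_t$ for the closures of $\xi([0,t])$, $\hat\xi([0,t])$.

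**Theorem 3.** *Let $p<1/2$. For every bounded Borel set $A$, compact set $K$, integer $N\ge1$ and $t>0$,*
$$\mathbb E|A-\{\hat S_0,\dots,\hat S_N\}|\asymp\mathbb E|A-\{S_0,\dots,S_N\}|,\qquad \mathbb E|K-\hat{\mathcal R}_t|\asymp\mathbb E|K-\mathcal R_t|,$$
*with constants depending only on $p$.*

A set is *essentially polar* if it is a.s. never hit from Lebesgue-almost every starting point.

**Corollary 4.** *Let $p<1/2$.*

1. *$\xi$ and $\hat\xi$ have the same essentially polar compact sets.*
2. *$\hat{\mathcal R}_t$ and $\mathcal R_t$ have the same almost sure Hausdorff dimension.*
3. *Let $d=1$. If $\int\operatorname{Re}(1+\Psi)^{-1}d\theta<\infty$, then $\hat\xi$ a.s. has square-integrable occupation densities. Otherwise its range is a.s. Lebesgue-null.*

I do not obtain a general recurrence criterion for $d=1$, $p\ge1/2$. There the threshold depends on $\mu$, as the next result shows. With Theorems 1 and 2, it completes the recurrence classification of Businger's shark random swim [3].

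**Proposition 5.** *Let $d=1$ and $\phi(\theta)=e^{-|\theta|^\alpha}$, $0<\alpha\le2$. Then $\hat S$ is recurrent if $1\le\alpha\le1/p$, and transient otherwise.*

### Method

The main obstacle is that $\int|1-z\phi|^{-1}$ can be much larger than the Green function $\int\operatorname{Re}(1-z\phi)^{-1}$. Ordinary Fourier error bounds are therefore too weak.

We show that, given the first $m$ steps, the resolvent of $\hat S$ is close to that of $S$ at frequencies where $|1-z\phi|\gg1/m$. Where $|1-z\phi|\ll1/m$, it is close to a second deterministic resolvent with comparable real part. The error is concentrated on one dyadic scale of $|1-z\phi|$, and any single scale is controlled by the Green function.

## 2. The forest

We use the representation of Kürsten [8] and Businger [3]. Join $n$ to $u_n$ when $\varepsilon_n=1$. The components of the resulting forest are called clusters. All steps in the cluster with smallest vertex $j$ equal its *label* $X_j$.

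Let $N_j(n)$ be the number of vertices at most $n$ in that cluster, with $N_j(n)=0$ if there is no such cluster. Thus $\hat S_n=\sum_jN_j(n)X_j$. Put $\nu_k(n)=\#\{j:N_j(n)=k\}$.

Let $\mathcal H$ be generated by all the $u_n,\varepsilon_n$; it is independent of the labels. Let $\mathcal F_m$ be generated by $(u_n,\varepsilon_n,X_n)_{n\le m}$, and write $\mathbb E_m=\mathbb E[\,\cdot\mid\mathcal F_m]$. Simon's weights [14] are
$$w_1=\frac{1-p}{1+p},\qquad w_k=\frac{p(k-1)}{1+pk}\,w_{k-1},\qquad\text{so that}\quad w_k\asymp k^{-1-1/p}.$$

The following estimates are of a standard kind. The use of singleton clusters, as in (b), comes from [10].

**Lemma 6.**

(a) *For $s>0$ and $j\le n$, $\ \mathbb EN_j(n)^s\le C_s(n/j)^{ps}$.*

(b) *For $1\le m<n$, the number $J$ of $j\in(m,n]$ with $N_j(n)=1$ is independent of $\mathcal F_m$, and $\mathbb P(J\le c(n-m))\le e^{-c(n-m)}$.*

(c) *For $k\le n$ and $t>0$, $\ \mathbb P(|\nu_k(n)-nw_k|>2k+t)\le2e^{-t^2/(32n)}$.*

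*Proof.* (a) At time $i+1$, a cluster of size $N$ grows with probability $pN/i$. This multiplies the expectation of $\Gamma(N+s)/\Gamma(N)\asymp N^s$ by $1+ps/i$.

(b) $J$ depends only on $(u_i,\varepsilon_i)_{m<i\le n}$. It is at least the number of $j\in(m,n]$ with $\varepsilon_j=0$ and $j\notin\{u_{j+1},\dots,u_n\}$. This number has mean
$$(1-p)\sum_{m<j\le n}\frac{j-1}{n-1}\ge\frac{(1-p)(n-m)}2.$$
It changes by at most one when one variable changes, so McDiarmid's inequality applies.

(c) Let $e(i)=(\nu_l(i)-iw_l)_{l\le k}$. Then $\mathbb E_ie(i+1)=T_ie(i)$, where
$$(T_ie)_l=(1-pl/i)\,e_l+(p(l-1)/i)\,e_{l-1}.$$
For $i\ge k$, the map $T_i$ is an $\ell^1$ contraction. Also $\|e(k)\|_1\le2k$ and $\|e(i+1)-T_ie(i)\|_1\le4$. Iterating expresses $e_k(n)$ as a term bounded by $2k$ plus a sum of martingale differences bounded by $4$. Apply Azuma's inequality. ∎

If $\mathbb Eg(X_1)=0$, conditioning on $\mathcal H$ and using (a) gives
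$$\mathbb E\Big|\sum_{k\le n}g(\hat X_k)\Big|^2=\mathbb E|g(X_1)|^2\,\mathbb E\sum_jN_j(n)^2,\qquad \mathbb E\sum_jN_j(n)^2\le\begin{cases}Cn,&p<\frac12,\\ Cn\log 2n,&p=\frac12.\end{cases}\tag{2}$$

For a frequency $\theta$, usually suppressed from the notation, put
$$Z_n=e^{i\theta\cdot\hat X_n},\qquad \Pi_{m,n}=Z_{m+1}\cdots Z_n,\qquad\Pi_n=\Pi_{0,n},\qquad r=1-|\phi|^2,$$
$$W_n=\sum_{k\le n}(Z_k-\phi),\qquad D_n=W_n/n,\qquad D_0=0.$$
Each $\hat X_n$ has law $\mu$, so $Z_n$ has mean $\phi$ and variance $r$. Moreover,
$$\mathbb E_nZ_{n+1}=\phi+pD_n.\tag{3}$$

## 3. The conditional resolvent

In Sections 3–6 we assume $p<1/2$, and constants depend only on $p$. Fix $q\in(1,2)$ with $2qp<1$, and set
$$\gamma=\min\{1/8,\ (q-1)/4,\ 1-2p\},\qquad \eta=(1-1/q)/2 .$$

### 3.1 Preliminary bounds

Lemma 6 gives
$$\mathbb E\sum_jN_j(n)^{2q}\le Cn,\qquad \mathbb E\sum_kk^2|\nu_k(n)-nw_k|\le Cn^{1-\gamma}.\tag{4}$$
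For the second bound, use (c) when $k\le n^{1/8}$. For larger $k$, use the first bound and $\sum k^{2q}w_k<\infty$.

Next,
$$\mathbb E\sup_{n\ge M}|D_n|^2\le Cr/M,\qquad \mathbb E\max_{k\le n}|W_k|^{2q}\le C\big(nr+(nr)^q\big).\tag{5}$$
Indeed $\mathbb E_nW_{n+1}=(1+p/n)W_n$, so $|W_n|$ is a submartingale and Doob's inequality applies. The first bound follows from (2) by summing over dyadic blocks. For the second, Rosenthal's inequality gives
$$\mathbb E\big[|W_n|^{2q}\mid\mathcal H\big]\le Cr\sum_jN_j(n)^{2q}+C\Big(r\sum_jN_j(n)^2\Big)^q.$$
Now use $(\sum_{j\le n}N_j^2)^q\le n^{q-1}\sum_jN_j^{2q}$ and (4).

For adapted complex variables $a_k$ with $|a_k|\le1$,
$$\Big\|\max_{m\le M}\Big|\sum_{k<m}a_k(Z_{k+1}-\phi)\Big|\Big\|_2\le C\sqrt{Mr}.\tag{6}$$
To see this, split the sum using (3). The martingale part has second moment at most $Mr$, and the drift part is controlled by $\sum_{k<M}\|D_k\|_2\le C\sqrt{Mr}$. Taking $a_k=\Pi_k$ gives
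$$\big\|\max_{m\le M}|\Pi_m-1|\big\|_2\le M|1-\phi|+C\sqrt{Mr}.\tag{7}$$

Finally, average over the labels of singleton clusters, using $|\phi|\le e^{-r/2}$ and Lemma 6(b). This gives
$$|\mathbb E_m\Pi_{m,n}|\le\mathbb E|\phi|^J\le2e^{-c_0r(n-m)}\qquad(1\le m\le n).\tag{8}$$

### 3.2 The effective multiplier

Write $\phi=\omega|\phi|$ with $|\omega|=1$, and define
$$b_k=1-\mathbb E\big[(\bar\omega Z_1)^k\big],\qquad\hat\phi=\omega\exp\Big(-\sum_{k\ge1}w_kb_k\Big).$$
For $|\zeta|=1$ we have $|\zeta^k-1-k(\zeta-1)|\le\binom k2|\zeta-1|^2$. Since $\mathbb E|\bar\omega Z_1-1|^2=2(1-|\phi|)$, it follows that
$$|b_k|\le k^2r.$$
Also $\operatorname{Re}b_k\ge0$, $b_1\ge r/2$ and $\sum k^2w_k<\infty$. Hence $|\hat\phi-\phi|\le Cr$ and $|\hat\phi|\le e^{-cr}$.

For $0<z<1$ put
$$\lambda=1-z\phi,\qquad\hat\lambda=1-z\hat\phi,\qquad\sigma=|\lambda|,\qquad y=\frac r{2\sigma}.$$
Then $\operatorname{Re}\lambda\ge r/2$, $\operatorname{Re}\hat\lambda\ge cr$ and $|\lambda-\hat\lambda|\le Cr$. Consequently $y\le1$ and
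$$|\hat\lambda|\asymp\sigma,\qquad\operatorname{Re}\frac1{\hat\lambda}\asymp\operatorname{Re}\frac1\lambda\ge\frac y\sigma,\qquad\Big|\frac1{\hat\lambda}-\frac1\lambda\Big|\le\frac{Cy}\sigma.\tag{9}$$

### 3.3 The main estimate

Define
$$U_m=\sum_{n\ge m}z^{n-m}\,\mathbb E_m\Pi_{m,n},\qquad \lambda_m=\begin{cases}\lambda,&m\sigma\ge1,\\ \hat\lambda,&m\sigma<1.\end{cases}$$

**Proposition 7.** *There is $\delta=\delta(p)\in(0,1/2]$ with the following property. Put $\kappa(x)=\min(x,1/x)^\delta$. For each $\theta$ and $z$ there is a random variable $\Theta\ge0$ with $\mathbb E\Theta^q\le y$ such that*
$$\Big|U_m-\frac1{\lambda_m}\Big|\le C\,\frac{\kappa(m\sigma)}\sigma\,(1+\Theta)\qquad\text{for all }m\ge1.$$

We always take the smallest such $\Theta$, which is jointly measurable in $\theta$ and the sample point.

*Proof.* If $r=0$, then $U_m=1/\lambda=1/\hat\lambda$. Assume $r>0$ and introduce the norm
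$$\|B\|_*=\inf_{a\ge0}\Big\{a+y^{-1/q}\big\|(|B|-a)_+\big\|_q\Big\}.$$
It is monotone in $|B|$ and countably subadditive. Doob's inequality gives $\|\sup_m\mathbb E_m|B|\|_*\le C\|B\|_*$. Moreover,
$$\|B\|_*\le\min\big\{\|B\|_\infty,\ y^{-1/q}\|B\|_q,\ 2y^{-1/2}\|B\|_2\big\}.\tag{10}$$
For the last bound take $a=y^{-1/2}\|B\|_2$ and use $(|B|-a)_+^q\le a^{q-2}|B|^2$.

**Step 1: high frequencies.** We claim that if $M$ is an integer and $x=M\sigma\ge1$, then
$$\big\|\sup_{m\ge M}|\lambda U_m-1|\big\|_*\le Cx^{-\eta/2}.\tag{11}$$

Fix $m\ge M$. For $n\ge m$ put
$$F_n=z^{n-m}\mathbb E_m\Pi_{m,n},\qquad H_n=z^{n-m}\mathbb E_m[\Pi_{m,n}D_n],\qquad K_n=\mathbb E_n[Z_{n+1}D_{n+1}]-\phi D_n.$$
Then
$$F_{n+1}=z\phi F_n+zpH_n,\qquad H_{n+1}=z\phi H_n+z^{n+1-m}\mathbb E_m[\Pi_{m,n}K_n].\tag{12}$$

Write $\phi_n=\phi+pD_n$. Since $D_{n+1}=D_n+(Z_{n+1}-\phi-D_n)/(n+1)$,
$$K_n=pD_n^2+\frac{\mathbb E_n[(Z_{n+1}-\phi_n)^2]-(1-p)\phi_nD_n}{n+1}.$$
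We have $\mathbb E_n|Z_{n+1}-\phi_n|^2=1-|\phi_n|^2\le r+2p|D_n|$. Therefore
$$|K_n|\le2|D_n|^2+r/n+1/n^2.$$
Let $K_N^*=\max_{N\le n<2N}|K_n|$. By (5), (10) and $r=2y\sigma$,
$$\|K_N^*\|_*\le C\frac\sigma N\big((N\sigma)^{-2\eta}+y^{2\eta}\big)\qquad(N\ge M).\tag{13}$$

Take $L=\lceil(c_0r)^{-1}\log(2x/y)\rceil$ and $T=m+L$. By (8),
$$|F_T|+\sigma\sum_{n\ge T}|F_n|\le C/x.$$
Summing the two recursions (12) over $m\le n<T$ gives
$$\lambda\sum_{n=m}^{T-1}F_n=1-F_T+zp\sum_{n=m}^{T-1}H_n,\qquad \sigma\Big|\sum_{n=m}^{T-1}H_n\Big|\le|H_m|+|H_T|+\sum_{n=m}^{T-1}\mathbb E_m|K_n|.$$
Hence
$$|\lambda U_m-1|\le\frac Cx+\mathbb E_m\Big[\frac2\sigma\sup_{n\ge M}|D_n|+\frac1\sigma\sum_{i\ge0}\min(L,2^iM)\,K^*_{2^iM}\Big].$$

The expression in brackets does not depend on $m$. By (5) and (10), its first term has $\|\cdot\|_*$-norm at most $Cx^{-1/2}$. By (13) and the inequality $\min(1,s)\le s^\eta$, its second term has norm at most
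$$Cx^{-2\eta}+Cy^{2\eta}(L/M)^\eta.$$
Since $L/M\le C(xy)^{-1}\log(2x/y)\le Cx^{-1/2}y^{-2}$, we obtain (11).

**Step 2: a pointwise approximation.** Now let $M,T$ be integers with $x=M\sigma\le1\le t=T\sigma$. Put $\Delta_{m,n}=\mathbb E_m\Pi_{m,n}-\hat\phi^{\,n-m}$. We claim that for $1\le n\le T$,
$$\mathbb E\max_{1\le m\le M\wedge n}|\Delta_{m,n}|^2\le Cy\,t\,x^\gamma.\tag{14}$$

The bounds of Section 3.1 hold for any i.i.d. labels on the unit circle. Multiplying every $Z_k$ by $\bar\omega$ changes neither $r$ nor $|\Delta_{m,n}|$. We may therefore assume $\omega=1$, keeping the numbers $\sigma,x,y,t$ as they are. Then
$$|\Delta_{m,n}|\le|\Pi_m-1|+|\hat\phi^{\,m}-1|+|\mathbb E_m\Pi_n-\hat\phi^{\,n}|.$$
By (7) and $Mr=2xy$, the maxima of the first two terms have second moments at most $Cxy$.

For the third term, write $N_j=N_j(n)$ and
$$Y=\mathbb E[\Pi_n\mid\mathcal H\vee\mathcal F_M],\qquad Y_0=\mathbb E[\Pi_n\mid\mathcal H]=\prod_j(1-b_{N_j}).$$
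For $m\le M$ we have $\mathbb E_m\Pi_n=\mathbb E_mY$. By Doob's inequality it suffices to bound $\mathbb E|Y-\hat\phi^{\,n}|^2$. First,
$$\mathbb E|Y-Y_0|^2\le\mathbb E\Big[1-\prod_{j\le M}|1-b_{N_j}|^2\Big]\le2r\sum_{j\le M}\mathbb EN_j^2\le CrM(T/M)^{2p}\le Cy\,t\,x^{1-2p}.$$
Second, $|1-b_k-e^{-b_k}|\le|b_k|^2/2\le|b_k|^q$, and $e^{-u}$ is $1$-Lipschitz on $\operatorname{Re}u\ge0$. Thus
$$|Y_0-\hat\phi^{\,n}|\le r^q\sum_jN_j^{2q}+r\sum_kk^2|\nu_k(n)-nw_k|.$$
The left side is at most $2$. So (4), together with $r\le2x$ and $1/T\le x$, gives
$$\mathbb E|Y_0-\hat\phi^{\,n}|^2\le CrT(r^{q-1}+T^{-\gamma})\le Cy\,t\,x^\gamma.$$
This proves (14).

**Step 3: low frequencies.** Keep $x=M\sigma\le1$ and choose $T=\lceil2x^{-\gamma/6}/\sigma\rceil$. Then $T\ge2M$ and $t\asymp x^{-\gamma/6}$. For $m\le M$, splitting the sums at time $T$ gives
$$U_m-\frac1{\hat\lambda}=\sum_{n=m}^{T-1}z^{n-m}\Delta_{m,n}+z^{T-m}\Big\{\frac{\Delta_{m,T}}\lambda+\mathbb E_m\Big[\Pi_{m,T}\Big(U_T-\frac1\lambda\Big)\Big]+\hat\phi^{\,T-m}\Big(\frac1\lambda-\frac1{\hat\lambda}\Big)\Big\}.$$
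Apply (14) and (10) to the terms containing $\Delta$. Apply (11), at time $T$, to the conditional expectation. By (9), the last term is at most $C\sigma^{-1}ye^{-cyt}\le C/(\sigma t)$. We get
$$\sigma\big\|\max_{1\le m\le M}|U_m-1/\hat\lambda|\big\|_*\le C\big(t^{3/2}x^{\gamma/2}+t^{-\eta/2}\big)\le Cx^{\gamma\eta/12}.\tag{15}$$

Take $\delta=\gamma\eta/24$. Group the integers $m$ according to the dyadic interval containing $m\sigma$, and sum the bounds (11) and (15). This yields
$$\Big\|\sup_{m\ge1}\frac{\sigma|U_m-1/\lambda_m|}{\kappa(m\sigma)}\Big\|_*\le C.$$
By the definition of the norm, this is the proposition. ∎

## 4. Proof of Theorem 1 for walks

For $a>0$ let
$$f_a(x)=\prod_{i=1}^d(1-|x_i|/a)_+=\int e^{i\theta\cdot x}\rho_a(d\theta).$$
Here $\rho_a$ is a symmetric probability measure, a product of Fejér kernels. We drop the index $a$ and put
$$V_z=\sum_{n\ge0}z^nf(\hat S_n),\qquad G_z=\sum_{n\ge0}z^n\,\mathbb Ef(S_n)=\int\operatorname{Re}\frac1\lambda\,d\rho\ \ge 1 .$$

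**Proposition 8.** *We have $\|V_z\|_q\le CG_z$. Moreover, for $m\ge1$, $0<\epsilon<1$ and every $\mathcal F_m$-measurable $H$ with values in $[0,1]$,*
$$\mathbb E[HV_z]\ge z^m\big\{(c\,\mathbb EH-C\epsilon^\delta)G_z-Cm/\epsilon\big\}.\tag{16}$$

*Proof.* Write $G=G_z$. We first show that
$$\rho(\sigma\le s)\le4sG\qquad(s>0).$$
This is trivial if $s\ge1$ or $s<1-z$. Otherwise put $z'=1-s\le z$. On $\{\sigma\le s\}$ we have $|1-z'\phi|\le2s$ and $\operatorname{Re}(1-z'\phi)\ge s$. Thus $G\ge G_{z'}\ge\rho(\sigma\le s)/(4s)$.

Summing over dyadic ranges of $m\sigma$ gives
$$\int\frac{\kappa(m\sigma)}\sigma\,d\rho\le CG,\qquad\int_{m\sigma<\epsilon}\frac{\kappa(m\sigma)}\sigma\,d\rho\le C\epsilon^\delta G.\tag{17}$$

*Upper bound.* Let $g(x)=\sum_nz^n\mathbb Ef(x+S_n)=\int e^{i\theta\cdot x}\lambda^{-1}d\rho$. Then
$$0\le g(x)\le g(x)+g(-x)=2\int\cos(\theta\cdot x)\operatorname{Re}\frac1\lambda\,d\rho\le2G.$$
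By Proposition 7, (9), (17) and Hölder's inequality, for every $m\ge1$,
$$\mathbb E_m\sum_{n\ge m}z^nf(\hat S_n)=z^m\!\int\Pi_mU_m\,d\rho\le g(\hat S_m)+\int\Big|U_m-\frac1\lambda\Big|\,d\rho\le\Xi,$$
where
$$\Xi=CG+CG^{1-1/q}\Big(\int\frac{\Theta^q}\sigma\,d\rho\Big)^{1/q}.$$
Since $\mathbb E\int\Theta^q\sigma^{-1}d\rho\le\int y\sigma^{-1}d\rho\le G$, we have $\|\Xi\|_q\le CG$.

We finish with Garsia's classical argument. Let $A_m=\sum_{1\le n\le m}z^nf(\hat S_n)$, a bounded, adapted, nondecreasing sequence. Then
$$A_\infty^q\le q\sum_{m\ge1}(A_m^{q-1}-A_{m-1}^{q-1})(A_\infty-A_{m-1}).$$
Conditioning the $m$-th term on $\mathcal F_m$ gives $\mathbb EA_\infty^q\le q\,\mathbb E[\Xi A_\infty^{q-1}]$. Hence $\|V_z\|_q\le1+q\|\Xi\|_q\le CG$.

*Lower bound.* We have
$$\mathbb E[HV_z]\ge z^m\int\operatorname{Re}\mathbb E[H\Pi_mU_m]\,d\rho.$$
Note that $|1-\phi|\le\sigma+(1-z)\le2\sigma$. Thus (7) and Proposition 7 give
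$$\mathbb E\Big|\Pi_mU_m-\frac1{\hat\lambda}\Big|\le\begin{cases}C\kappa(m\sigma)/\sigma,&m\sigma<\epsilon,\\ C/\sigma\le Cm/\epsilon,&m\sigma\ge\epsilon.\end{cases}$$
By (9), $\int\operatorname{Re}\hat\lambda^{-1}d\rho\ge cG$. Now (16) follows from (17). ∎

The next lemma takes the place of a zero–one law.

**Lemma 9.** *Let $Y_i\ge0$ be bounded in $L^q$ for some $q>1$. Suppose $\liminf_i\mathbb E[HY_i]\ge c\,\mathbb EH$, with a fixed $c>0$, for all $H$ in a class of $[0,1]$-valued variables whose $L^1$ closure contains $1_{\{Y_i\to0\}}$. Then $\mathbb P(Y_i\to0)=0$.*

*Proof.* By Hölder's inequality the hypothesis extends to $H=1_{\{Y_i\to0\}}$. For this $H$ the left side is zero by uniform integrability. ∎

If $S$ is transient, then $\sup_zG_z<\infty$ for every $a$. Proposition 8 gives $\sum_n\mathbb Ef_a(\hat S_n)<\infty$ for every $a$, so $\hat S$ is transient.

If $S$ is recurrent, then $G_z\to\infty$ as $z\uparrow1$, for every $a$. Divide (16) by $G_z$, let $z\uparrow1$ along a sequence, and then let $\epsilon\downarrow0$. Lemma 9 applies to $V_z/G_z$ and shows that $\sum_nf_a(\hat S_n)=\infty$ a.s. Since $a$ is arbitrary, $\hat S$ is recurrent. ∎

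## 5. Proof of Theorem 3 for walks

We first recall some classical potential theory of $S$, which does not involve $p$. Put $z=N/(N+1)$ and $v_k=\mathbb E|A-\{S_0,\dots,S_k\}|$. Let $\tau(x)$ be the first $k\ge0$ with $x+S_k\in A$. Define
$$h(x)=\mathbb Ez^{\tau(x)},\qquad Ph(x)=\mathbb Eh(x+X_1),\qquad\chi=h-zPh,\qquad\mathrm{cap}=\int\chi .$$
Then $\chi\ge0$, $\chi=0$ off $A$, and $h=1$ on $A$. The sequence $v_k$ is nondecreasing and subadditive, so
$$(N+1)\,\mathrm{cap}=\int h=(1-z)\sum_kz^kv_k\asymp v_N .\tag{18}$$
Writing a tilde for the Fourier transform, Plancherel's formula gives
$$\mathrm{cap}=\langle h,\chi\rangle=(2\pi)^{-d}\int|\tilde\chi|^2\operatorname{Re}\frac1{1-z\phi}\,d\theta.\tag{19}$$

Let $g(x,w)=h(x+w)-Ph(x)$, which is centred when $w$ has law $\mu$. Then
$$\Gamma:=\int\mathbb Eg(x,X_1)^2dx=\|h\|_2^2-\|Ph\|_2^2\le\|h\|_2^2-\|h-\chi\|_2^2\le2\,\mathrm{cap}.$$
Along the reinforced walk we have the telescoping identity
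$$z^kh(x+\hat S_k)+\sum_{i<k}z^i\chi(x+\hat S_i)=h(x)+Q_k(x),\tag{20}$$
where $Q_k(x)=\sum_{i<k}z^{i+1}g(x+\hat S_i,\hat X_{i+1})$.

Work in $L^2(dx\otimes\mathbb P)$, where translation invariance removes the shift $\hat S_i$. The squared norm of $g(x+\hat S_i,\hat X_{i+1})$ is $\Gamma$. Its conditional mean given $\mathcal F_i$ is zero for $i=0$, and otherwise equals
$$\frac pi\sum_{l\le i}g(x+\hat S_i,\hat X_l).$$
By (2), this has squared norm at most $C\Gamma/i$. Doob's inequality and the triangle inequality now give
$$\int\mathbb E\max_{k\le N}Q_k(x)^2\,dx\le CN\Gamma\le Cv_N .$$
Also $\int h^2\le\int h\le Cv_N$.

If $x+\hat S$ visits $A$ by time $N$, then (20) at the first visit gives $e^{-1}\le h(x)+\max_{k\le N}|Q_k(x)|$. Squaring and integrating proves the upper bound in Theorem 3.

For the lower bound, let $I(x)=\sum_{i<N}z^i\chi(x+\hat S_i)$. It vanishes off $A-\{\hat S_0,\dots,\hat S_N\}$. By (18), $\int I\ge cv_N$. By (20), $\mathbb E\int I^2\le Cv_N$. The Cauchy–Schwarz inequality completes the proof. ∎

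## 6. Lévy processes

The constants above do not depend on $\mu$, so we can pass to the limit in (1). Here $\phi=e^{-\Psi/n}$, and $nr\le2\operatorname{Re}\Psi$.

### 6.1 Proof of Theorem 1 for $\hat\xi$

For $\alpha>0$ put
$$\mathcal V_\alpha=\int_0^\infty e^{-\alpha t}f_a(\hat\xi_t)\,dt,\qquad\mathcal G_\alpha=\int_0^\infty e^{-\alpha t}\,\mathbb Ef_a(\xi_t)\,dt .$$
Apply Proposition 8 to $\hat S^{(n)}$ with $z=e^{-\alpha/n}$ and $m=sn$, where $s$ is a positive integer.

The variables $V_z/n$ are uniformly bounded. By (1), Fubini's theorem and dominated convergence, all their moments converge to those of $\mathcal V_\alpha$. This remains true after multiplication by a bounded continuous function of finitely many coordinates of the path. Also $G_z/n\to\mathcal G_\alpha$. Hence
$$\|\mathcal V_\alpha\|_q\le C\mathcal G_\alpha,\qquad\mathbb E[H\mathcal V_\alpha]\ge e^{-\alpha s}\big\{(c\,\mathbb EH-C\epsilon^\delta)\mathcal G_\alpha-Cs/\epsilon\big\}$$
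for every continuous $[0,1]$-valued function $H$ of finitely many $\hat\xi_t$ with $t\le s$.

If $\xi$ is recurrent, then $\mathcal G_\alpha\to\infty$ as $\alpha\downarrow0$. Lemma 9 gives $\int_0^\infty f_a(\hat\xi_t)dt=\infty$ a.s. for every $a$, so $\hat\xi$ is recurrent.

If $\xi$ is transient, we obtain $\int_0^\infty\mathbb Ef_a(\hat\xi_t)dt<\infty$ for every $a$. It remains to exclude ever shorter visits to an open ball $B$. Choose $a$ with $f_a\ge1/2$ on $B+[-1,1]^d$. For positive integers $s<s'$, let $\tau$ be the first time in $[sn,s'n]$ at which $\hat S^{(n)}$ is in $B$, with $\tau=\infty$ if there is none. By (3) and (5), for $k\le n$,
$$\big|\mathbb E[\Pi_{\tau,\tau+k}-\phi^k;\ \tau<\infty]\big|\le n\,\mathbb E\sup_{i\ge sn}|D_i|\le C\sqrt{\operatorname{Re}\Psi/s}.$$
Integrate against $\rho_1$ and use $f_1(\hat S^{(n)}_{\tau+k}-\hat S^{(n)}_\tau)\le2f_a(\hat S^{(n)}_{\tau+k})$. Average over $0\le k<n$, then let $n\to\infty$ and $s'\to\infty$. By (1) and right-continuity,
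$$\mathbb P(\hat\xi\text{ visits }B\text{ after time }s)\int_0^1\mathbb Ef_1(\xi_t)\,dt\le2\int_s^\infty\mathbb Ef_a(\hat\xi_t)\,dt+\int\min\big(2,C\sqrt{\operatorname{Re}\Psi/s}\big)\,d\rho_1 .$$
The integral on the left is positive, and the right side tends to zero as $s\to\infty$. Thus $\hat\xi$ is transient. ∎

### 6.2 Proof of Theorem 3 for $\hat\xi$

Let $A$ be bounded and open, and let $v=\mathbb E|A-\mathcal R_t|$. This is finite because bounded sets have finite capacity [1, Chapter II]. Apply Section 5 to $\hat S^{(n)}$ with $N=\lfloor nt\rfloor$. Then $v_N\to v$. By (1), right-continuity and Fatou's lemma,
$$\mathbb E|A-\hat{\mathcal R}_t|\le Cv.$$

For the converse, take a subsequential weak limit $\mathsf e$ of the measures $N\chi(x)dx$. It is carried by $\bar A$ and, by (18), has mass at least $cv$. Since $N\lambda\to1+t\Psi$, (19) and Fatou's lemma give
$$(2\pi)^{-d}\int|\tilde{\mathsf e}|^2\operatorname{Re}\frac1{1+t\Psi}\,d\theta\le Cv .$$

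Next,
$$\lambda\sum_{k<N}z^k\Pi_k=1-z^N\Pi_N+\sum_{k<N}z^{k+1}\Pi_k(Z_{k+1}-\phi).$$
By (6), this has second moment at most $C(1+Nr)\le CN\operatorname{Re}\lambda$. Passing to the limit, the random measure $\mathcal O=t^{-1}\int_0^te^{-s/t}\delta_{-\hat\xi_s}\,ds$ satisfies
$$\mathbb E|\tilde{\mathcal O}(\theta)|^2\le C\operatorname{Re}\frac1{1+t\Psi(\theta)}.\tag{21}$$

Thus $\mathsf e*\mathcal O$ has a density whose squared $L^2$ norm has mean at most $Cv$. It has mass at least $cv$ and is carried by $\bar A-\hat{\mathcal R}_t$. The Cauchy–Schwarz inequality gives $\mathbb E|\bar A-\hat{\mathcal R}_t|\ge cv$.

Finally, let $A$ be the open $\epsilon$-neighbourhood of $K$ and let $\epsilon\downarrow0$. ∎

### 6.3 Proof of Corollary 4

Part 1 follows from Theorem 3, since closing a càdlàg range adds only countably many points.

In part 3, the first case follows from (21) and Plancherel's formula. In the second case, points are essentially polar for $\xi$ by Kesten's theorem [1, Theorem II.16], and part 1 applies.

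For part 2, Khoshnevisan, Xiao and Zhong [7] proved that a.s.
$$\dim\mathcal R_t=s_0:=\sup\Big\{s\in(0,d):\int_{|\theta|>1}|\theta|^{s-d}\operatorname{Re}\frac1{1+\Psi}\,d\theta<\infty\Big\},$$
with $\sup\emptyset=0$. By (21) and Frostman's energy criterion, $\dim\hat{\mathcal R}_t\ge s_0$ a.s.

For $s\in(s_0,d)$, let $K\subset[0,1]^d$ be an independent dyadic percolation fractal with retention probability $2^{-s}$. By Hawkes's theorem [9, Theorem 9.5], $K$ a.s. misses any given closed subset of the cube of dimension less than $s$. It hits with positive probability any such set of dimension greater than $s$.

The first property gives $\mathbb E|K-\mathcal R_t|=0$, so $\mathbb E|K-\hat{\mathcal R}_t|=0$ by Theorem 3. If $\dim\hat{\mathcal R}_t>s$, then $(x+\hat{\mathcal R}_t)\cap[0,1]^d$ has dimension greater than $s$ for a nonempty open set of $x$. By the second property, this event has probability zero. ∎

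## 7. Proof of Theorem 2

Linear images of $\hat S$ are again step-reinforced walks. We may therefore assume that $d=2$ and that the support of $\mu$ spans $\mathbb R^2$. If $\mu$ is carried by a line, that line misses the origin, and some linear functional of $\hat S_n$ equals $n$. So assume that $\mu$ is not carried by a line.

Fix a ball $B$ centred at $0$. Constants may now depend on $p$, $\mu$ and $B$. For large $j$ put
$$n=2^j,\qquad\ell=\lfloor n^{1/10}\rfloor,\qquad v=1+\mathbb E[|X_1|^2;\,|X_1|\le\ell],\qquad\Lambda=\sum_{i\le\ell}i^2w_i .$$
Let $h_j$ be the probability that $\hat S$ visits $B$ during $[n,2n)$. By the Borel–Cantelli lemma, it suffices to prove $\sum_jh_j<\infty$.

### 7.1 A concentration bound

Let
$$\Sigma_R=\mathbb E\big[(X_1-X_2)(X_1-X_2)^{\mathsf T};\ |X_1|,|X_2|\le R\big].$$
Then $r(\theta)\ge c\,\theta^{\mathsf T}\Sigma_R\theta$ for $|\theta|\le1/R$. Fix $R_0$, larger than the radius of $B$, with $\Sigma_{R_0}$ positive definite. We have $\Sigma_\ell\ge\Sigma_{R_0}$. Restricting to $|X_2|\le R_0$ and $|X_1|\ge2R_0$ then shows that $\operatorname{tr}\Sigma_\ell\ge cv$. Hence $\det\Sigma_\ell\ge cv$.

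Let $\mathcal E\in\mathcal H$ be the event that $\nu_i(k)\ge nw_i/2+\ell$ for all $i\le\ell$ and $n\le k<2n$. Since $p\ge1/2$, we have $nw_i\ge cn^{7/10}$ for these $i$. Lemma 6(c) gives $\mathbb P(\mathcal E^c)=O(n^{-2})$.

Fix $k\in[n,2n)$. Condition on $\mathcal H$ and on the labels of at most $\ell$ clusters, chosen in an $\mathcal H$-measurable way. On $\mathcal E$, the conditional characteristic function of $\hat S_k$ has modulus at most
$$\exp\Big(-\frac n4\sum_{i\le\ell}w_i\,r(i\theta)\Big)\le\begin{cases}\exp(-cn\Lambda\,\theta^{\mathsf T}\Sigma_\ell\theta),&|\theta|\le\ell^{-2},\\ \exp(-cn^{3/5}),&\ell^{-2}\le|\theta|\le1/R_0.\end{cases}\tag{22}$$
Choose $f\ge1_B$ whose Fourier transform is bounded and supported in $\{|\theta|\le1/R_0\}$. Fourier inversion shows that, on $\mathcal E$ and under the same conditioning,
$$\sup_x\mathbb P(\hat S_k\in x+B\mid\cdots)\le\frac C{n\Lambda\sqrt v}.\tag{23}$$
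In particular $h_j\le C/(\Lambda\sqrt v)+O(n^{-2})$. If $p>1/2$, then $\Lambda\ge n^c$ and the proof is complete.

### 7.2 The critical case

Now $p=1/2$, so $\Lambda\asymp j$. We show that $h_j\le Cj^{-9/8}$. This follows from (23) if $v\ge j^{1/4}$, so assume $v<j^{1/4}$. Put
$$s=n^{-1/2}j^{-3/8},\qquad\mathcal A=\{|\theta|\le s:\ |1-\phi(\theta)|\le j^4/n\}.$$

**Case 1: $|\mathcal A|\le j^{-1/2}s^2$.** In this case the expected number of visits is small. We have
$$h_j\le\sum_{k=n}^{2n-1}\mathbb Ef(\hat S_k)\le C\int_{|\theta|\le1/R_0}\Big|\sum_{k=n}^{2n-1}\mathbb E\Pi_k\Big|\,d\theta .$$
By (22), the region $|\theta|>s$ contributes $O(e^{-cj^{1/4}})$. The set $\mathcal A$ contributes at most $Cn|\mathcal A|\le Cj^{-5/4}$. On the remaining set, (2), (3) and $r\le2|1-\phi|$ give
$$\Big|\sum_{k=n}^{2n-1}\mathbb E\Pi_k\Big|\le\frac{2+\sum_{k=n}^{2n-1}\mathbb E|D_k|}{|1-\phi|}\le\frac{2+C\sqrt{njr}}{|1-\phi|}\le Cnj^{-3/2}.$$
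Its contribution is at most $Cns^2j^{-3/2}=Cj^{-9/4}$. Thus $h_j\le Cj^{-5/4}$.

**Case 2: $|\mathcal A|>j^{-1/2}s^2$.** In this case we show that short pieces of the path have small sausages.

The function $\psi=|1-\phi|^{1/2}$ is even and subadditive. Subadditivity follows by applying the Cauchy–Schwarz inequality to the identity $1-\zeta\zeta'=(1-\zeta)+(1-\zeta')-(1-\zeta)(1-\zeta')$.

Let $a=\lceil4\pi\sqrt j\rceil$ and $|\theta|\le s$. The sets $\mathcal A+k\theta/a!$, $0\le k\le a$, lie in a disc of area $4\pi s^2$, so two of them meet. Hence $k\theta/a!\in\mathcal A-\mathcal A$ for some $1\le k\le a$. Since $k$ divides $a!$,
$$\psi(\theta)\le2\,a!\,j^2n^{-1/2}=n^{o(1)}s.$$
By subadditivity again, $|1-\phi(\theta)|\le n^{o(1)}\ell^{-2}$ for $|\theta|\le3/\ell$. The standard truncation inequality then gives $\mathbb P(|X_1|>\ell)\le n^{o(1)}\ell^{-2}$.

Put $b=\mathbb E[X_1;\,|X_1|\le\ell]$. For all $\theta$,
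$$|1-\phi(\theta)+i\theta\cdot b|\le v|\theta|^2+2\,\mathbb P(|X_1|>\ell).$$
Taking $|\theta|=1/\ell$ shows that $|b|\le n^{o(1)}/\ell$. It follows that $|1-\phi(\theta)|\le2v|\theta|^2$ for $|\theta|\ge\ell^{-1/2}$. With $z=\ell/(\ell+1)$, we obtain
$$\int_{|\theta|\le1/R_0}\operatorname{Re}\frac{d\theta}{1-z\phi}\ge c\int_{\ell^{-1/2}\le|\theta|\le1/R_0}\frac{|\theta|^2}{v^2|\theta|^4}\,d\theta\ge\frac{cj}{v^2}\ge c\sqrt j .$$
Use (18) and (19) with $A=B$ and $N=\ell$. Since $|\tilde\chi|\ge\mathrm{cap}/2$ on $\{|\theta|\le1/R_0\}$, we get $\mathrm{cap}\le C/\sqrt j$. Therefore
$$\mathbb E|B-\{S_0,\dots,S_\ell\}|\le C\ell/\sqrt j .\tag{24}$$

For $n\le k<2n$ let $\mathcal S_k=B-\{\hat S_{k+i}-\hat S_k:0\le i\le\ell\}$. By (2), the probability that two of the vertices $k+1,\dots,k+\ell$ share a cluster is at most
$$\ell^2n^{-1}\,\mathbb E\max_iN_i(3n)\le C\ell^2\sqrt{j/n}=O(n^{-1/4}).$$
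On the complementary event, these steps are i.i.d. with law $\mu$ given $\mathcal H$. So (24) gives $\mathbb E|\mathcal S_k|\le C\ell/\sqrt j$.

The walk visits $B$ during $[k,k+\ell]$ exactly when $\hat S_k\in\mathcal S_k$. Condition on $\mathcal H$ and on the labels of the clusters containing $k+1,\dots,k+\ell$. This determines $\mathcal S_k$. Being a union of translates of $B$, it can be covered by $C|\mathcal S_k|$ such translates. By (23),
$$\mathbb P(\mathcal E,\ \hat S_k\in\mathcal S_k)\le\frac{C\,\mathbb E|\mathcal S_k|}{nj}\le\frac{C\ell}{nj^{3/2}} .$$
Summing over $\lceil n/\ell\rceil$ blocks gives $h_j\le Cj^{-3/2}$. ∎

## 8. Proof of Proposition 5

Given $\mathcal F_m\vee\mathcal H$, the variable $\hat S_n$ has the law of $O_{m,n}+s_{m,n}X$, where $X$ is an independent copy of $X_1$ and
$$O_{m,n}=\sum_{j\le m}N_j(n)X_j,\qquad s_{m,n}^\alpha=\sum_{j>m}N_j(n)^\alpha .$$
The scale $s_{m,n}$ is independent of $\mathcal F_m$. The density of $X$ is bounded, continuous and positive. Fix $a>0$. By Lemma 6(b),
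$$\mathbb P(|\hat S_n|\le a\mid\mathcal F_m)\le C\,\mathbb E\min(1,1/s_{m,n})\le C(n-m)^{-1/\alpha}.\tag{25}$$
This proves transience for $\alpha<1$.

Suppose $\alpha p>1$. The martingale $\hat S_n/\prod_{1\le i<n}(1+p/i)$ is bounded in $L^1$, because Lemma 6(a) gives $\mathbb E|\hat S_n|\le C(\mathbb Es_{0,n}^\alpha)^{1/\alpha}\le Cn^p$. So $n^{-p}\hat S_n$ converges a.s. Moreover,
$$\mathbb P(|\hat S_n|\le\epsilon n^p)\le\mathbb E\min\big(1,C\epsilon n^p/N_1(n)\big),$$
and $n^{-p}N_1(n)$ has an a.s. positive limit (see [3, Section 2]). The limit of $n^{-p}\hat S_n$ is therefore a.s. nonzero, and $\hat S$ is transient.

Finally, suppose $1\le\alpha\le1/p$. Put $\beta=p$ if $\alpha p=1$, and $\beta=0$ otherwise. Let $d_n=n^{1/\alpha}(\log n)^\beta$. By Lemma 6(a), $\mathbb Es_{m,n}^\alpha\le Cd_n^\alpha$, and $O_{m,n}/d_n\to0$ in probability for fixed $m$. Hence, with $c$ independent of $m$,
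$$\liminf_{n\to\infty}d_n\,\mathbb P(A,\ |\hat S_n|\le a)\ge c\,\mathbb P(A)\qquad(A\in\mathcal F_m).\tag{26}$$

When $\alpha p=1$, the bound (25) improves to $C(n\log(n/m))^{-p}$. For bounded $n/m$ this is (25) itself. For large $n/m$, note that $p\ge1/2$ and apply Lemma 6(c). With probability $1-O(1/n)$, we have $\nu_k(n)-m\ge nw_k/2$ for all $k\le(n/m)^{1/10}$, and then $s_{m,n}^\alpha\ge cn\log(n/m)$.

Let $V_N=\sum_{1\le n\le N}n^{1/\alpha-1}1_{\{|\hat S_n|\le a\}}$. By these upper bounds, the sum of the terms with $n\ge m$ has conditional mean at most $C(\log N)^{1-\beta}$ given $\mathcal F_m$. Thus $V_N/(\log N)^{1-\beta}$ is bounded in $L^2$. By (26) and Lemma 9, $V_\infty=\infty$ a.s. Since $a$ is arbitrary, $\hat S$ is recurrent. ∎
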